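\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}

\title{Computing the ergodic measure under arbitrary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the difficulty of computing the ergodic measure of a noisy system depends on the noise, with no assumption on the shape of the noise. To each noise $W$ we attach a number $K(W)$, the size of the largest one-shot code of a certain kind. Systems with noise $W$ can simulate every machine with $\sqrt{K(W)}$ configurations. Conversely, for every such system with $N$ states and $b$-bit transition probabilities, the ergodic measure can be computed to relative error $\delta$ by polynomial-size threshold circuits of depth $O(\log K(W)+\log\log Nb+\log\log 1/\delta)$, however slowly the system mixes. This answers a question of Braverman, Rojas and Schneider, once the unavoidable cost of summing over the states is factored out. The Shannon memory $M$, which appears in their Space-Bounded Church-Turing thesis, cannot replace $\log K$. We exhibit a piecewise affine family with uniform noise and fewer than 20 bits of memory whose ergodic measures decide every decidable language.

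Our main tool shows what Shannon memory does control. For every Markov process, the average behavior over a time horizon $T$ is determined to within $\delta$ by the first $2^{O(M)}\log(T/\delta)$ steps, and can be computed from them in space $O((M+\log\log(T/\delta))^2)$.
\end{abstract}

\section{Introduction}

A noisy dynamical system evolves by applying a map $f:X\to X$ and then displacing the result at random according to a kernel $W$, the \emph{noise}. Its long-run statistics are recorded by its invariant measure. Without noise, a low-dimensional map can simulate a universal Turing machine \cite{Moo91,KCG94}, and its invariant measures need not be computable \cite{GHR11}. Noise limits this power. It confines analog automata to regular languages \cite{MO98,BHRS04}, and reachability becomes decidable for systems that are robust to it \cite{AB01}. Braverman, Grigo and Rojas \cite{BGR12} showed that noise makes invariant measures computable, and asked how much computational power a general noisy system keeps.

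Braverman, Rojas and Schneider \cite{BRS15} answered this for Gaussian noise of width $\ve$. If certain integrals of $f$ are cheap to evaluate, space $\poly(\log 1/\ve+\log\log 1/\delta)$ suffices for precision $\delta$, and space $\Omega(\log 1/\ve)$ is necessary. They asked whether \emph{every} noise has a parameter that plays the role of $1/\ve$ in both bounds \cite[Problem 4]{BRS15}. A candidate comes from their Space-Bounded Church-Turing thesis (SBCT) \cite{BSR15}. Define the \emph{Shannon memory} $M$ of a system as the largest possible mutual information between two consecutive states. The thesis says that a physical system, even with unlimited time, computes only within $\mathbf{SPACE}(\poly(M))$, apart from the cost of simulating the system itself.

In this paper we identify the parameter for every noise. It is not $2^M$. It measures how far one can count by sending the current value of a counter through the noise, when failures are allowed as long as they are detected.

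\begin{definition}\label{def:counter}
A \emph{$k$-counter} for a kernel $W$ consists of measures $\alpha_1,\dots,\alpha_k$ of mass at most $1$, measurable functions $\beta_1,\dots,\beta_k\ge0$ with $\sum_j\beta_j\le1$, and a number $\lambda>0$, such that the numbers $V_{ij}=\iint\alpha_i(dx)W(x,dy)\beta_j(y)$ satisfy, for every $i$,
\[
V_{ii}=\lambda,\qquad \sum_{j<i}V_{ij}\le\frac{\lambda}{10k},\qquad \sum_{j>i}V_{ij}\le\frac{\lambda^k}{10k}.
\]
We write $K(W)$ for the supremum of the $k$ for which a $k$-counter exists.
\end{definition}

Here message $i$ is encoded by sampling from $\alpha_i$, and the output $y$ is decoded as $j$ with probability $\beta_j(y)$. Missing mass means giving up. The success probability $\lambda$ may be tiny, since a system with unlimited time can start over. Slipping backward must be less likely than one success, and jumping ahead must be less likely than $k$ successes in a row. Codes that may give up go back to Forney \cite{For68}; see also \cite{JRW23}. For Gaussian noise, $K=\ve^{-\Theta(1)}$.

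We need one convention about cost. Consider a system that draws a fresh truth assignment at each step and records whether the previous one satisfied a given formula. It remembers a single bit, yet its law after two steps is $\#\mathbf P$-hard to compute. So a general theorem has to set aside the cost of one integration over the state space. In \cite{BRS15} this is done by assumption. We do it by counting how deeply such integrations must be \emph{nested}, that is, by the depth of threshold circuits that read the transition matrix. If one level costs $s$ bits of space, then depth $D$ costs $O(sD)$.

\begin{theorem}\label{ubnd}
Let $P$ be an $N\times N$ stochastic matrix whose entries are multiples of $2^{-b}$, with a unique invariant measure $\pi$ and with $K(P)<k$. Then a vector $\hat\pi$ with $(1-\delta)\pi\le\hat\pi\le(1+\delta)\pi$ can be computed by uniform threshold circuits of size $\poly(n)$, where $n=Nb\log(1/\delta)$, and of depth
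\[
D=O\left(\log k+\log\log Nb+\log\log 1/\delta\right).
\]
In particular, it can be computed in space $O(D\log n)$.
\end{theorem}

A system with noise $W$ has $K(P)\le K(W)$, whatever its map. Nothing is assumed about smoothness, reversibility or mixing time. To our knowledge, the best previous bound for arbitrary noise is the one from linear algebra, with depth $O(\log N)$ and space $O(\log^2n)$ \cite{BCP83}. Recent work on relative-error approximation \cite{CHW26} uses simpler gates, but its depth is also logarithmic. Since $K(P)\le N$, Theorem \ref{ubnd} essentially recovers the classical bound in the worst case. When $K$ is polylogarithmic, it lowers the depth exponentially. On continuous state spaces we obtain the following.

\begin{theorem}\label{ubndcont}
Let $X=[0,1]^d$, and let $W$ be a noise with a positive density $w(x,y)$ and $K(W)<k$. Suppose $\log w(f(x),y)$ is $2^m$-Lipschitz in $(x,y)$. Then the invariant density can be computed to relative error $\delta$, from the values of $w(f(x),y)$ on a grid, by uniform threshold circuits of size $2^{\poly(d,m,\log1/\delta)}$ and depth $O(\log k+\log dm+\log\log1/\delta)$.
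\end{theorem}

The technical core of \cite{BRS15} is an algorithm for exponentially large powers of a matrix, whose cost depends on the dimension of the matrix. In Section \ref{sect:extrap} we prove an analogue for time averages in which the dimension is replaced by Shannon memory. It holds on any standard Borel space.

\smallskip\noindent
{\bf Theorem \ref{extrap}} (main case){\bf.} {\em Consider a Markov process with Shannon memory at most $M$, and let $c_t$ be the probability that its state at time $t$ lies in a given set. The average $\frac1T\sum_{t\ge0}(1-\frac1T)^tc_t$ can be computed to within $\delta$ from $c_0,\dots,c_L$ alone, where $L=2^{O(M)}\log(T/\delta)$, in space $O((M+\log\log(T/\delta))^2)$.}
\smallskip

Thus every system whose mixing time is at most doubly exponential in $\poly(M)$ satisfies the SBCT, given access to its short-time statistics.

In Section \ref{sect:lbnd} we prove the converse to Theorem \ref{ubnd}, again for every noise.

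\begin{theorem}\label{lbnd}
Let $W$ be any noise. Suppose a deterministic machine halts on a given input and has at most $C$ configurations on it, where $C^2\le K(W)$. From a counter for $W$ and the one-step transition table of the machine, one obtains a randomized map and test functions $\varphi_{\rm acc},\varphi_{\rm rej}:X\to[0,1]$ with the following property. The noisy system has a unique invariant measure $\pi$, and the test function named by the machine's verdict has more than four times the $\pi$-integral of the other. If one noiseless bit is added to the state, this bit equals the verdict with $\pi$-probability at least $4/5$.
\end{theorem}

The extra bit changes $K$ by at most a constant factor, and the randomization is unnecessary when the noise has no atoms. So equilibria under noise $W$ are as hard to predict as computations with $\frac12\log K(W)$ bits of memory. By Theorem \ref{ubnd}, predicting them takes no more depth than the standard simulation of such computations, up to a constant factor and the doubly logarithmic terms. This is the sense in which $K$ answers the question of \cite{BRS15}.

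The number $K$ can be infinite, and it is infinite for uniform noise on an interval. Uniform noise is one of the two examples for which \cite{BSR15} spells out the prediction of the SBCT. Artificial counterexamples to the thesis were already noted in \cite{BRS15}, but here it fails for very simple maps.

\begin{theorem}\label{uniform}
Let $X=[-1,2]^5$, with additive noise uniform on $[-\frac1{10},\frac1{10}]^5$. There is a single continuous, rational, piecewise affine map $(a,x)\mapsto f_a(x)$, with parameter $a\in[0,1]^2$, such that each noisy system $f_a$ has Shannon memory below $20$ bits and the following holds. From a Turing machine and an input one can compute a rational $a$ such that, if the machine halts, $f_a$ has a unique invariant measure. This measure gives the set $\{x_5>\frac12\}$ mass $1$ if the machine accepts, and mass $0$ if it rejects.
\end{theorem}

Hence no computable function of the length of $a$ bounds the space needed to approximate these measures to within $1/3$. This is consistent with \cite{BGR12}: each individual measure is computable, and our maps are tuned to the exact width of the noise. Appendix \ref{sect:sbct} gives further consequences for the SBCT.

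\subsection{Open Problems}

The space bound in Theorem \ref{ubnd} pays for a new summation over the states at every level. We do not know whether this is necessary.

\begin{problem}
For constant $\delta$, does space $O(\log n)+\poly(\log k+\log\log n)$ suffice in Theorem \ref{ubnd}? Is there an analogue of $K$ for quantum channels?
\end{problem}

\section{Preliminaries}

\subsection{Noisy systems and their memory}

State spaces are standard Borel, and logarithms are in base $2$. A kernel acts on measures from the right and on functions from the left, so that $V_{ij}=\alpha_iW\beta_j$. Inequalities between matrices are entrywise, and those between kernels hold on every measurable set. A \emph{randomized map} is a Markov kernel $F$, and the system with map $F$ and noise $W$ has transition kernel $P=FW$.

The Shannon memory of $P$ is $M(P)=\sup I(X_0;X_1)$, where the supremum is over the law of $X_0$ and $X_1\sim P(X_0,\cdot)$. We use the following theorem of Kemperman \cite{Kem74}: if $M(P)\le M$, then there is a probability measure $\nu$ with
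\begin{equation}\label{eq:kemp}
D_{\rm KL}(P(x,\cdot)\,\|\,\nu)\le M\qquad\text{for every }x.
\end{equation}

\subsection{Space-bounded and parallel computation}\label{sect:prelimcomp}

All circuits are log-space uniform and have majority gates of unbounded fan-in. We use the following standard facts.

\begin{enumerate}[(a)]
\item A circuit of size $n$ and depth $D$ can be evaluated in space $O(D\log n)$.
\item Iterated sums, iterated products, division, comparison and sorting of integers, and hence of rationals, have circuits of constant depth and polynomial size \cite{HAB02}.
\item\label{powers} The $t$-th power of a rational matrix has circuits of depth $O(\log t)$, by repeated squaring. Determinants and nonsingular linear systems of order $L$ have circuits of depth $O(\log L)$ \cite{Ber84,BCP83}. The sizes are polynomial in the input length and $t$.
\item\label{hitter} Let $u$ be a power of $4$, $\rho>0$ and $N\ge2$. There is a family of $\poly(u,N)$ subsets of $[u]$, each of size $O(\rho^{-1}\log N)$, such that every subset of $[u]$ of density at least $\rho$ is missed by less than a $1/N$ fraction of the family. It is constructible in space $O(\log uN)$: take $O(\log N)$ pairwise independent samples of size $O(1/\rho)$, whose seeds form a walk on an expander \cite[Appendix C]{Gol11}.
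\end{enumerate}

\subsection{Counters}

In Definition \ref{def:counter} it is enough to have $V_{ii}\ge\lambda$, since $\alpha_i$ can be scaled down. Deleting messages from a counter leaves a counter. A counter $(\alpha_i,\beta_j)$ for $FW$ gives the counter $(\alpha_iF,\beta_j)$ for $W$, so $K(FW)\le K(W)$.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item If $X$ splits into $n$ classes such that $W(x,\cdot)\le2W(x',\cdot)$ whenever $x,x'$ are in the same class, then $K(W)\le n$. In particular $K(W)\le|X|$.
\item If $K(W)<k$ and $e^{-\eta}W\le W'\le e^\eta W$ with $\eta\le\frac1{2(k+1)}$, then $K(W')<2k$.
\item If $K(W)<k$ and $W'$ is $W$ together with one noiseless bit, then $K(W')<2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Replace each $W(x,\cdot)$ by a fixed row from its class. This changes each $V_{ij}$ by a factor of at most $2$, so the new matrix is strictly diagonally dominant and has rank $k$. Its rank is also at most $n$.

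(ii) The first $k$ messages of a $2k$-counter for $W'$ form a $k$-counter for $W$ with parameter $e^{-\eta}\lambda$, because $e^{(k+1)\eta}\le2$.

(iii) Split a $2k$-counter for $W'$ by the value of the bit, so that $V=V^0+V^1$. For some value $c$, at least $k$ messages have $s_i=V^c_{ii}\ge\lambda/2$. The mass of $\alpha_i^c$ is at most $s_i+1-\lambda$, so $s_i/|\alpha_i^c|\ge\lambda/(2-\lambda)\ge\lambda^2$. We may therefore multiply $\alpha^c_i$ by $\lambda^2/s_i\le2\lambda$. This gives a $k$-counter for $W$ with parameter $\lambda^2$.
\end{proof}

Three examples show that $\log K$ and $M$ are incomparable in general.

\emph{Gaussian noise} of width $\ve$ on $[0,1]$ has $K=O(\ve^{-2})$, by Lemma \ref{basic}(i) with intervals of length $\Theta(\ve^2)$. Sending the midpoints of $\lfloor\ve^{-1/2}\rfloor$ equal intervals shows that $K=\Omega(\ve^{-1/2})$.

\emph{Uniform noise} on $[x-\ve,x+\ve]$ has finite memory on a bounded domain, but $K=\infty$. Take inputs $x_1<\dots<x_k$ at spacing $\gamma=\ve/k$, and windows $I_j=(x_j+\ve-\gamma,x_j+\ve]$. Input $x_i$ lands in $I_j$ with probability $\gamma/2\ve$ if $j\le i$, and with probability $0$ otherwise. With $\theta=1/(10k^2)$, the choice $\alpha_i=\theta^i\delta_{x_i}$, $\beta_j=\theta^{k-j}\one_{I_j}$ is a $k$-counter.

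\emph{Random replacement} on $N$ states keeps the state with probability $1/2$ and otherwise draws a uniform one. Here $M\ge\frac12\log N-1$, but $K=O(\log N)$. Indeed, a counter with $k\ge2$ has $\lambda\le3/4$ and $\lambda^k\ge V_{1k}\ge\lambda^2/2N$.

\section{Extrapolating noisy systems to large times}\label{sect:extrap}

We will need the extrapolation theorem for processes that may be killed, so we state it for any kernel dominated by $P$.

\begin{theorem}\label{extrap}
Let $P$ be a Markov kernel with $M(P)\le M$, where $M\ge1$, and let $Q$ be a kernel with $0\le Q\le P$. Let $\alpha$ be a probability measure, $E$ a measurable set, and $c_t=\alpha Q^t\one_E$. For each integer $T\ge2$ and each $\delta\le1/2$ there is an $L=2^{O(M)}\log(T/\delta)$ such that
\[
a_T=\frac1T\sum_{t\ge0}\Big(1-\frac1T\Big)^tc_t
\]
can be computed to within $\delta$ from approximations $\tilde c_0,\dots,\tilde c_L$ with $|\tilde c_t-c_t|\le8^{-L}$. The algorithm depends only on $M$, $T$ and $\delta$. It has size $\poly(L)$ and depth $O(\log L)$, and so runs in space $O(\log^2L)$.
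\end{theorem}

Put $C(z)=\sum_tc_tz^t$, so that $a_T=(1-z_0)C(z_0)$ at $z_0=1-1/T$. For a finite matrix, $C$ is a rational function with denominator $\det(I-zQ)$. We first use Fredholm's determinant \cite{Fre03} to find a substitute whose size depends only on $M$. We then fit such a quotient to the data. The fit may be poor at a few points, as Pad\'e approximants are known to be \cite{Nut70}, so we take a median.

\begin{lemma}\label{fredholm}
There are an integer $h=2^{O(M)}$ and functions $D,U$, holomorphic on $|z|<16$ with real Taylor coefficients, such that $D(0)=1$, $DC=U$ on $|z|<1$, and $|D|,|U|\le2^h$ on $|z|\le8$. If $X$ is finite, then $Q$ has at most $h$ eigenvalues of modulus at least $1/4$, counted with multiplicity.
\end{lemma}
\begin{proof}
Take $\nu$ from \eqref{eq:kemp}, and let $q(x,y)\le p(x,y)$ be jointly measurable densities of $Q$ and $P$ with respect to $\nu$. Set $\Theta=2^{16(M+1)}$. Since $p\log p\ge-1$, we have
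\[
\int_{p>\Theta}p(x,y)\,\nu(dy)\le\frac{M+1}{\log\Theta}=\frac1{16}.
\]
Hence $Q=A+B$, where $A$ has density $a=q\one_{p\le\Theta}\le\Theta$, and $B$ has norm at most $1/16$ on bounded functions. For $|z|<16$,
\[
I-zQ=(I-zB)(I-J_z),\qquad J_z=z(I-zB)^{-1}A.
\]
The operator $J_z$ has the density $j_z(x,y)=z\sum_{i\ge0}z^i\int B^i(x,du)a(u,y)$. On $|z|\le8$ this is bounded by $\kappa=16\Theta$. Define
\begin{align*}
D(z)&=\sum_{r\ge0}\frac{(-1)^r}{r!}\int\det\big[j_z(x_s,x_t)\big]_{s,t\le r}\,d\nu^r,\\
\Delta_z(x,y)&=\sum_{r\ge0}\frac{(-1)^r}{r!}\int\det\begin{bmatrix}j_z(x,y)&j_z(x,x_t)\\ j_z(x_s,y)&j_z(x_s,x_t)\end{bmatrix}_{s,t\le r}d\nu^r .
\end{align*}
By Hadamard's inequality, both series converge locally uniformly on $|z|<16$. On $|z|\le8$ both are bounded by
\[
\sum_r(r+1)\frac{\kappa^rr^{r/2}}{r!}\le\sum_r(r+1)\frac{(\sqrt e\,\kappa)^r}{\sqrt{r!}}=e^{O(\kappa^2)},
\]
where the last step is Cauchy--Schwarz. Also $D(0)=1$.

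Expanding along the first row gives $\Delta_z(x,y)=D(z)j_z(x,y)+\int j_z(x,u)\Delta_z(u,y)\nu(du)$. As an identity of operators, this says $(I-J_z)(D(z)I+\Delta_z)=D(z)I$. For $|z|<1$ the operator $I-zQ$ is invertible, and therefore
\[
D(z)C(z)=\alpha\,(D(z)I+\Delta_z)(I-zB)^{-1}\one_E .
\]
We take $U$ to be the right-hand side. The bounds hold with $h=O(\kappa^2)$.

If $X$ is finite, then $D(z)=\det(I-J_z)=\det(I-zQ)/\det(I-zB)$, and the denominator does not vanish on $|z|<16$. By Jensen's formula, $D$ has at most $h$ zeros in $|z|\le4$.
\end{proof}

\begin{lemma}\label{fewsmall}
Let $\Phi$ be holomorphic near $|z|\le3$, with $\Phi(0)=1$ and $|\Phi|\le2^{r-1}$ there. Among any points of $[0,1]$ at mutual distances at least $\gamma\le1$, fewer than $r$ satisfy $|\Phi|<\gamma^r/2r$.
\end{lemma}
\begin{proof}
Suppose $z_1,\dots,z_r$ do, and interpolate $\Phi$ at these points. Each Lagrange basis polynomial has modulus at most $\gamma^{1-r}$ at $0$, so the interpolant has modulus less than $1/2$ there. With $\omega(z)=\prod_i(z-z_i)$, the interpolation error at $0$ is
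\[
\frac1{2\pi i}\oint_{|z|=3}\frac{\Phi(z)\,\omega(0)}{z\,\omega(z)}\,dz,
\]
whose modulus is at most $2^{r-1}/2^r=1/2$. This contradicts $\Phi(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extrap}]
We may assume that $\delta$ is a power of $2$. Set
\[
r=2h+5,\qquad\gamma=\frac{\delta}{8rT},\qquad L=r+\big\lceil r\log(1/\gamma)+\log(4r/\delta)\big\rceil .
\]
The algorithm has three steps.
\begin{enumerate}
\item Among real vectors $(d_0,\dots,d_L)$ with $d_0=1$, minimize $\sum_{t=0}^L16^t(d_t^2+u_t^2)$, where $u_t=\sum_{s\le t}d_s\tilde c_{t-s}$. Put $\tilde D(z)=\sum_{t\le L}d_tz^t$ and $\tilde U(z)=\sum_{t\le L}u_tz^t$.
\item For $0\le i\le2r$, evaluate $(1-z_i)\tilde U(z_i)/\tilde D(z_i)$ at $z_i=z_0-i\gamma$. Use $0$ if the denominator vanishes.
\item Output the median of these values.
\end{enumerate}
The first step minimizes a strictly convex quadratic, so it solves a nonsingular linear system of order $L$. The resource bounds follow from Section \ref{sect:prelimcomp}.

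The $t$-th Taylor coefficients of $D$ and $U$ are at most $2^h8^{-t}$ in modulus. Using those of $D$ as a candidate in step 1 gives $|u_t|\le3\cdot2^h8^{-t}$, and an objective value below $4^{h+2}$. So the minimizer has $|d_t|,|u_t|\le2^{h+2}4^{-t}$, and $|\tilde D|,|\tilde U|\le2^{h+4}$ on $|z|\le3$.

Consider $\Psi=\tilde DU-\tilde UD$, which equals $D(\tilde DC-\tilde U)$ on $|z|<1$. The first expression is at most $2^r$ on $|z|\le3$, so the $t$-th coefficient of $\Psi$ is at most $2^r3^{-t}$. For $t\le L$, the second expression bounds this coefficient by $2^{h+1}\cdot2^{h+3}\cdot8^{-L}$. Summing these bounds gives $|\Psi|\le2^{r-L}$ on $|z|\le1$.

Apply Lemma \ref{fewsmall} to $D\tilde D$. At more than half of the points $z_i$,
\[
\Big|C(z_i)-\frac{\tilde U(z_i)}{\tilde D(z_i)}\Big|=\frac{|\Psi(z_i)|}{|D(z_i)\tilde D(z_i)|}\le\frac{2r\,2^{r-L}}{\gamma^r}\le\frac\delta2 .
\]
Since $|c_t|\le1$, the derivative of $(1-z)C(z)$ is at most $2T$ in modulus on $[0,z_0]$. So its value at $z_i$ is within $2T\cdot2r\gamma=\delta/2$ of $a_T$. More than half of the values in step 2 are therefore within $\delta$ of $a_T$, and so is their median.
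\end{proof}

\section{Computing invariant measures in small depth}\label{sect:ubnd}

In this section we prove Theorems \ref{ubnd} and \ref{ubndcont}. Fix $P$ as in Theorem \ref{ubnd}. We may assume $N,b\ge2$, $\delta\le1/4$ and $2\le k\le N+1$. Call a quantity \emph{small} if it is polynomial in $k\log(Nb)\log(1/\delta)$. Call a computation \emph{shallow} if it has size $\poly(n)$ and its depth is logarithmic in a small quantity. We must show that approximating $\pi$ is shallow.

The hypothesis $K(P)<k$ is used twice. First, it forces the Shannon memory to drop after a small number of steps. This lets us find a small set of hubs, and compute with additive error how the chain moves between them. Second, it implies that an unlikely transition is never best made through many unlikely stages. This turns additive error into relative error.

\subsection{Reducing the memory}

Long cascades of a fixed channel are known to retain only the information that can be sent without error \cite{NFT07}. We need a quantitative statement in this spirit, with a cascade length that is only polylogarithmic in $N$.

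\begin{lemma}\label{memdrop}
For $t_0=\lceil1600k^4\log^5N\rceil$ we have $M(P^{t_0})\le\log k+3$.
\end{lemma}
\begin{proof}
Suppose $I(X_0;X_{t_0})>\log k+3$ for some initial law. The sequence $I(X_0;X_s)$ is nonincreasing and starts at no more than $\log N$. So for some $s<t_0$,
\[
I(X_0;X_s\mid X_{s+1})=I(X_0;X_s)-I(X_0;X_{s+1})\le\frac{\log N}{t_0}\le\eta^2,\qquad\eta=\frac1{40k^2\log^2N}.
\]
The left side is the expected divergence between the posterior of $X_0$ given $X_s$ and its posterior given $X_{s+1}$. By Pinsker's inequality, their expected total variation distance is at most $\eta$.

We use correlated sampling \cite{KT02,Hol09}. With one shared random seed $\omega$, one can sample from all distributions on a finite set so that any two samples differ with probability at most twice the total variation distance. Let $Z$ and $Z'$ be such samples from the two posteriors, with $\omega$ independent of the chain. Then $\Pr[Z\ne Z']\le2\eta$. The pair $(Z,X_s)$ has the same law as $(X_0,X_s)$, so
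\[
H(Z\mid\omega)\ge I(Z;X_s\mid\omega)\ge I(Z;X_s)>\log k+3 .
\]
Entropies are at most $\log N$. Hence the seeds for which $Z$ has entropy above $\log k+2$ have probability at least $1/\log N$. Fix one of them for which $\Pr[Z\neq Z']\le2\eta\log N$. Now $Z$ is a function of $X_s$, and $Z'$ is a function of $X_{s+1}$.

If $g$ is the mass of $Z$ outside its $k$ likeliest values, then $H(Z)\le1+\log k+g\log N$, so $g\ge1/\log N$. Sort the values by decreasing probability and deal them cyclically into $k$ classes. Each class has probability at least $g/k$. Let $\alpha_j$ be the law of $X_s$ given that $Z$ is in class $j$, and let $\beta_j$ indicate that $Z'$ is in class $j$. Each message is decoded wrongly with probability at most $2\eta k\log^2N=1/20k$. This is a $k$-counter for $P$ with $\lambda=1-1/20k$, a contradiction.
\end{proof}

So Lemma \ref{fredholm} and Theorem \ref{extrap} apply to $P^{t_0}$ with a small $h$. Since small powers of a matrix are shallow, each application of Theorem \ref{extrap} in which $\log T$ and the number of bits of precision are small is shallow.

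\subsection{Finding hubs}

We sample hubs according to the diagonal of a resolvent. The roots of a random spanning forest have marginals of the same form \cite{AG18}.

\begin{lemma}\label{hubs}
A shallow computation finds a set $\cH$ of small size such that, from every state, the expected time of the first visit to $\cH$ at a positive time is at most $T_0=4N^2t_0$.
\end{lemma}
\begin{proof}
Let $R=\frac1N\sum_t(1-\frac1N)^tP^{tt_0}$, which is a stochastic matrix. Its eigenvalues have modulus at most $1$, and by Lemma \ref{fredholm} all but $h$ of them have modulus at most $4/(3N)$. Hence $\operatorname{tr}R\le h+2$. Also $R(x,y)\le R(y,y)$, by the Markov property at the first visit to $y$.

Use Theorem \ref{extrap} to compute $\tilde R$ within $1/8N$ of $R$ in every entry. Let $S_x=\{y:\tilde R(x,y)\ge1/2N\}$. Every $y\in S_x$ has $R(x,y)\ge3/8N$. Every other $y$ has $R(x,y)<5/8N$, so $\sum_{y\in S_x}R(x,y)\ge3/8$.

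Form a list that contains each $y$ exactly $\lceil N\tilde R(y,y)\rceil+1\ge NR(y,y)$ times. Its length is at most $N(h+5)$, and we pad it to the least power of $4$ above this bound. Each $S_x$ occupies at least $3N/8$ positions, which is an $\Omega(1/h)$ fraction. By fact (\ref{hitter}), some member of a fixed polynomial-size family of sets of $O(h\log N)$ positions meets all $N$ sets $S_x$. Test all members in parallel, and let $\cH$ consist of the states listed at the positions of the first successful one.

Now run the chain in rounds, each lasting $t_0$ times a fresh geometric variable of mean $N-1$. One round has transition matrix $R$, so it ends in $\cH$ with probability at least $3/8N$. By Wald's identity, $\cH$ is reached in expected time at most $\frac83N^2t_0$. Adding one initial step gives the claim.
\end{proof}

Let $Q$ be $P$ with the columns in $\cH$ set to zero, and let $G=\sum_{t\ge0}Q^t=(I-Q)^{-1}$. By Lemma \ref{hubs}, the row sums of $G$ are at most $T_0$.

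\begin{lemma}\label{additive}
For small $\ell$, a shallow computation finds $\tilde G$ with $0\le\tilde G\le G$ and with all entries of $G-\tilde G$ at most $2^{-2\ell}$.
\end{lemma}
\begin{proof}
Write $G=(I+Q+\dots+Q^{t_0-1})G_1$, where $G_1=\sum_jQ^{jt_0}$. The first factor is computed exactly and has row sums at most $t_0$. Since $Q^{t_0}\le P^{t_0}$, Theorem \ref{extrap} applies to $c_j=Q^{jt_0}(x,y)$. Moreover,
\[
0\le G_1(x,y)-Ta_T\le\frac1T\sum_jjc_j\le\frac{G^2(x,y)}T\le\frac{T_0^2}T .
\]
For $\epsilon=2^{-2\ell}/4t_0$, take $T=\lceil T_0^2/\epsilon\rceil$ and compute $a_T$ to within $\epsilon/T$. This gives $G$ to within $2^{-2\ell}/2$. Subtract that amount from each entry, and replace negative entries by $0$.
\end{proof}

\subsection{From additive to relative error}

Additive error is not enough. The invariant measure can depend on ratios of entries of $G$ as small as $2^{-bN}$, and $bN$ is not small. Put
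\[
\Gamma=G/T_0,\qquad\dist(x,y)=-\log\Gamma(x,y)\in[0,\infty].
\]
The Markov property at the first visit to $y$ gives $G(x,y)G(y,z)\le G(y,y)G(x,z)\le T_0G(x,z)$. So $\dist$ satisfies the triangle inequality. Its finite values are at most $bN+\log T_0$. Those that are at least $1$ therefore fall into $J=O(\log Nb)$ ranges $(\mu/2,\mu]$, with $\mu$ a power of $2$. Set $r=12k^3J$, which is small.

The next lemma says that a route with $r$ long legs is never close to a shortest route.

\begin{lemma}\label{ladder}
Let $\ell>\log T_0$ and $\ell\ge\log(10k^2)$. Suppose that $x_0,\dots,x_r$ satisfy $\ell\le d_s<\infty$ for all $s$, where $d_s=\dist(x_{s-1},x_s)$. Then $\sum_sd_s\ge\dist(x_0,x_r)+\ell$.
\end{lemma}
\begin{proof}
Suppose not. By the triangle inequality, for all $s<s'$,
\[
\dist(x_s,x_{s'})>d_{s+1}+\dots+d_{s'}-\ell .
\]
At least $12k^3$ of the $d_s$ lie in one range $(\mu/2,\mu]$, and $\mu\ge\ell$. Keep every $12k^2$-th of these indices to obtain $s_1<\dots<s_k$. Put $y_i=x_{s_i-1}$ and $z_i=x_{s_i}$. Then
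\[
\Gamma(y_i,z_i)\ge2^{-\mu},\qquad\Gamma(y_i,z_j)\le2^{-(6k^2-1)\mu}\quad\text{for }j>i .
\]
Since $G=I+QG$, we have $Q\Gamma\le\Gamma$, with equality off the diagonal. Note that $y_i\ne z_i$, because $\dist(x,x)\le\log T_0<\ell$. With $\theta=2^{-2\mu}$, define
\[
\alpha_i=\theta^i\delta_{y_i},\qquad
\beta_j(x)=\frac{\theta^{k-j}}k\cdot\frac{2^{-\mu}}{\Gamma(y_j,z_j)}\cdot\one_{x\notin\cH}\,\Gamma(x,z_j)\le\frac1k .
\]
Then
\[
V_{ij}=\alpha_iP\beta_j=\frac{\theta^{k+i-j}\,2^{-\mu}}k\cdot\frac{(Q\Gamma)(y_i,z_j)}{\Gamma(y_j,z_j)} .
\]
Thus $V_{ii}=\lambda$, where $\lambda=\theta^k2^{-\mu}/k\ge2^{-(2k+2)\mu}$. For $j<i$ we have $V_{ij}\le\lambda\theta2^\mu=\lambda2^{-\mu}$. For $j>i$ we have
\[
V_{ij}\le\Gamma(y_i,z_j)\le2^{-(6k^2-1)\mu}\le\lambda^k2^{-\mu}.
\]
As $2^\mu\ge10k^2$, this is a $k$-counter for $P$, a contradiction.
\end{proof}

We now apply Richardson iteration, which was introduced into space-bounded computation in \cite{AKM20} to reduce additive error. Lemma \ref{ladder} shows that here it also reduces relative error.

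\begin{lemma}\label{relative}
If $\log(1/\eta)$ is small, a shallow computation finds $\hat G$ with $(1-\eta)G\le\hat G\le(1+\eta)G$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil r\log(NT_0)+\log(10k^2/\eta)\rceil$, which is small, and take $\tilde G$ from Lemma \ref{additive}. Compute
\[
E=I-(I-Q)\tilde G,\qquad\hat G=\tilde G(I+E+\dots+E^{r-1}).
\]
With $\Delta=G-\tilde G$, we have $E=\Delta-Q\Delta$ and $GE=\Delta$. Hence $G-\hat G=GE^r=\Delta E^{r-1}$. Both $\Delta$ and $Q\Delta$ lie between $0$ and the matrix $Z(x,y)=\min\{2^{-2\ell},G(x,y)\}$. So $|G-\hat G|\le Z^r$ entrywise.

An entry $Z^r(x_0,x_r)$ is a sum of at most $N^r$ products $\prod_sZ(x_{s-1},x_s)$. We claim that each nonzero product is at most $2^{-\ell}T_0^r\,\Gamma(x_0,x_r)$. Every factor is at most $T_0\Gamma(x_{s-1},x_s)$. If all legs have $\dist(x_{s-1},x_s)\ge\ell$, the claim is Lemma \ref{ladder}. Otherwise, some factor satisfies $Z(x_{s-1},x_s)\le2^{-2\ell}\le2^{-\ell}\Gamma(x_{s-1},x_s)$, and the claim follows from the triangle inequality. Therefore $|G-\hat G|\le2^{-\ell}(NT_0)^rG\le\eta G$.
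\end{proof}

\begin{proof}[Proof of Theorem \ref{ubnd}]
Let $S$ be the restriction of $GP$ to $\cH\times\cH$. This is the transition matrix of the chain observed only on $\cH$. Suppose $\sigma$ is invariant for $S$, extend it by zero, and put $v=\sigma G$. Then $v=\sigma+vQ$. The vector $vP$ agrees with $vQ$ outside $\cH$ and with $\sigma S=\sigma$ on $\cH$, so $vP=v$. Hence $\pi$ is proportional to $\sigma G$. Since $v$ restricts to $\sigma$ on $\cH$, the measure $\sigma$ is unique.

By the Markov chain tree theorem (see \cite{LR86}), $\sigma(i)$ is proportional to
\[
\tau(i)=\sum_{\mathcal T}\ \prod_{(u,u')\in\mathcal T}S(u,u'),
\]
where $\mathcal T$ ranges over the spanning trees on $\cH$ directed toward $i$. For any nonnegative matrix in place of $S$, this sum is a principal minor of the Laplacian formed from its off-diagonal entries.

Apply Lemma \ref{relative} with $\eta=\delta/8N$, and compute the corresponding minors $\hat\tau$ from $\hat GP$. This is shallow because $|\cH|$ is small. Output the normalization of $\hat\tau\hat G$. Each entry of $\tau G$ is a homogeneous polynomial of degree $|\cH|$ in the entries of $G$, with nonnegative coefficients. So the output agrees with $\pi$ within a factor $\big(\frac{1+\eta}{1-\eta}\big)^{|\cH|}\le1+\delta$.
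\end{proof}

\subsection{Continuous state spaces}

To discretize, we need a perturbation bound that does not grow with the number of cells.

\begin{lemma}\label{stable}
Let $P$ and $P'$ be positive stochastic matrices with $e^{-\eta}P\le P'\le e^\eta P$, where $\eta\le1/10$. Suppose the states split into $n_0$ classes, and any two rows of $P$ from the same class agree within a factor $2$. Then the invariant measures agree entrywise within a factor $e^{O(n_0\eta)}$.
\end{lemma}
\begin{proof}
We change the rows one class at a time. So suppose $P$ and $P'$ differ only in the rows of a class $A$. Let $Y(x,y)$ be the expected number of visits to $y$ from $x$, up to and including the first visit to $A$ at a time $t\ge0$. It is the same for both chains.

Let $Z$ consist of the rows of $PY$ indexed by $A$, let $S$ be its stochastic $A\times A$ block, and let $\sigma$ be invariant for $S$. The invariant measure of $P$ is proportional to $\sigma Z$. Define $Z',S',\sigma'$ likewise. The rows of $Z$ agree within a factor $2$, and $Z'$ agrees with $Z$ within a factor $e^\eta$. In particular $S$ contracts total variation by a factor $1/2$, so $\|\sigma'-\sigma\|_1\le2\|\sigma'(S'-S)\|_1=O(\eta)$. Then $|(\sigma'-\sigma)Z|\le2\|\sigma'-\sigma\|_1\,\sigma Z$ entrywise. So $\sigma'Z'$ agrees with $\sigma Z$ within a factor $e^{O(\eta)}$.
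\end{proof}

\begin{proof}[Proof of Theorem \ref{ubndcont}]
We use the sup norm, and write $p(x,y)=w(f(x),y)$. Since $p\ge e^{-2^m}$, the invariant measure $\pi$ is unique. Its density $\int\pi(dx)p(x,\cdot)$ has a $2^m$-Lipschitz logarithm.

Divide $X$ into $N=2^{dq}$ cubic cells of side $2^{-q}$, and put $\eta=2^{m-q}$. Let $P_0(i,j)$ be the probability of moving to cell $j$ from a point drawn from $\pi$ conditioned on cell $i$. The invariant measure of $P_0$ is exactly the vector of cell masses of $\pi$. Any counter for $P_0$ lifts to one for $W$, so $K(P_0)<k$. Group the cells into $n_0=2^{d(m+1)}$ cubes of side $2^{-m-1}$. Rows of $P_0$ from the same cube agree within a factor $e^{1/2}<2$. By Lemma \ref{basic}(i), we may assume $k\le n_0+1$.

Now read $p$ at the pairs of cell centers to relative error $\eta$, and normalize the rows. Round down to $b=O(2^m+dq)$ bits, and add the deficits to the diagonal. The result is a stochastic matrix $P_1$ that agrees with $P_0$ within a factor $e^{O(\eta)}$.

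Choose $q=O(dm+\log1/\delta)$ so that $n_0\eta/\delta$ is a sufficiently small constant. Then $K(P_1)<2k$ by Lemma \ref{basic}(ii). By Lemma \ref{stable}, the invariant measure of $P_1$ gives the cell masses, and hence the density, to relative error $\delta/3$. Apply Theorem \ref{ubnd} to $P_1$ with error $\delta/3$, noting that $\log\log Nb=O(\log dm+\log\log1/\delta)$.
\end{proof}

\section{Lower bounds for computing invariant measures}\label{sect:lbnd}

\subsection{Simulating machines under arbitrary noise}

The simulation restarts whenever it detects a failure. This is how Gill \cite{Gil77} lets probabilistic machines with unlimited time exploit unlikely events. The work lies in controlling the failures that go undetected.

\begin{proof}[Proof of Theorem \ref{lbnd}]
Take a $k$-counter with $k=C^2$. Identify its messages with pairs (time, configuration), where time runs from $1$ to $C$ and messages are ordered first by time. Halting configurations are their own successors. For a message $j$ of time less than $C$, let $g(j)$ consist of the next time and the successor configuration. For a message of time $C$, let $g(j)$ be the verdict ``accept'' if its configuration is accepting, and ``reject'' otherwise. Let $i_0$ be the initial message.

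At state $y$, the map decodes $j$ with probability $\beta_j(y)$. If $g(j)$ is a message, then with probability $|\alpha_{g(j)}|$ the map outputs a sample from $\alpha_{g(j)}/|\alpha_{g(j)}|$. In all other cases it \emph{restarts}, by outputting a sample from $\alpha_{i_0}/|\alpha_{i_0}|$. If $g(j)$ is a verdict, we say that this verdict is announced.

From any state, a restart occurs within $C+1$ steps with probability at least $\lambda^C$. So the run splits into independent, identically distributed trials of finite mean length, and the invariant measure $\pi$ is unique. Let $\varphi_{\rm acc}$ be the sum of the $\beta_j$ with $g(j)=\text{accept}$, and define $\varphi_{\rm rej}$ likewise. Their $\pi$-integrals are the long-run rates of the two announcements. These rates are proportional to the probabilities that a trial ends with each verdict.

Let $w(i)$ be the probability that an attempt to send $i$ leads to some verdict before the next restart, counting the chance of giving up at once. Let $n(i)=C+1-\mathrm{time}(i)$. For a verdict, set $w=1$ and $n=0$. Then
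\[
w(i)=\sum_jV_{ij}\,w(g(j)).
\]
Put $\rho(i)=w(i)/\lambda^{n(i)}$, and let $\rho^*\ge1$ be its maximum over messages and verdicts. For $j<i$ we have $n(g(j))\ge n(i)-1$, so $w(g(j))\le\rho^*\lambda^{n(i)-1}$. For $j>i$ we use $w\le1$ and $\lambda^k\le\lambda^{n(i)}$. Definition \ref{def:counter} now gives
\[
\rho(i)\le\rho(g(i))+\frac{\rho^*+1}{10k}.
\]
Iterating at most $k$ times yields $\rho^*\le1+(\rho^*+1)/10$, that is, $\rho^*\le11/9$. The error-free path from $i_0$ contributes $\lambda^C$ to $w(i_0)$ and announces the true verdict. So at least $9/11$ of all announcements are correct.

Finally, let a noiseless bit store the most recent announcement. The time until the next announcement is independent of the stored value. So the bit is correct with $\pi$-probability at least $9/11$.
\end{proof}

\begin{remark}
Only the masses of the $\alpha_i$ and the numbers $V_{ij}$ matter, so each $\alpha_i$ can be taken to have finite support \cite{Ric57}. The map then chooses among finitely many actions, and its input has one of finitely many laws $W(x,\cdot)$. If these have no atoms, a deterministic measurable map gives the same action probabilities under each of them \cite{DWW51}.
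\end{remark}

\subsection{Uniform noise}

With bounded noise, a system can do interval arithmetic. We arrange that the noise can only widen the intervals. Any conclusion the system reaches is then correct, and with enough attempts the intervals stay narrow long enough for it to reach one.

\begin{proof}[Proof of Theorem \ref{uniform}]
We start from the standard simulation of a universal machine by a continuous, rational, piecewise affine map $g:[0,1]^2\to[0,1]^2$ \cite{Moo91,KCG94}. Configurations are encoded in finitely many disjoint closed rectangles, and on each rectangle a machine step is affine. Place these rectangles in the strip $0.4\le z_1\le0.6$. Let $g$ send accepting rectangles to the fixed point $(1,1)$, and rejecting ones to the fixed point $(0,0)$. Extend $g$ piecewise affinely to the square, and then to the plane by clipping its argument. Let $A\ge20$ be an integer Lipschitz constant for $g$ in the sup norm. The parameter $a$ is the point encoding the initial configuration.

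Put $\ve=1/10$. Write a state as $(l,u,s)$ with $l,u\in[-1,2]^2$, and regard $l$ and $u$ as the corners of a box. Let $c=(l+u)/2$ and $w=\|u-l\|_\infty$, and define the box
\[
B=\big\{z\in[0,1]^2:\ \|z-g(c)\|_\infty\le Aw,\ \ \|z-a\|_\infty\le A\max(\ve-w,0)\big\}.
\]
If $w\le\ve/2$, the second constraint is vacuous and $g(c)\in B$. If $w\ge\ve/2$, the first is vacuous and $a\in B$. If $w\ge\ve$, then $B=\{a\}$.

The map $f_a$ sends $l$ to the lower corner of $B$ minus $(\ve,\ve)$, and $u$ to the upper corner plus $(\ve,\ve)$. With $\clip$ denoting truncation to $[0,1]$, it sends $s$ to
\[
\clip\big(\clip(3s-1)+\clip(10l_1-7)-\clip(3-10u_1)\big).
\]
This map is continuous and piecewise affine, jointly in $a$ and the state. After the noise is added, the state is still in $X$. The new box is $B$ with its four sides pushed outward by independent amounts, each uniform in $[0,2\ve]$. Comparing differential entropies bounds the memory by $5\log(3/2\ve)<20$.

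Call a state \emph{sound} if its box contains a point of the orbit of $a$ under $g$. A sound state stays sound. Indeed, if $w\le\ve/2$ and the box contains the orbit point $z$, then $g(z)\in B$; otherwise $a\in B$. Moreover, from any state the next state has $w\ge\ve$ with probability at least $7/8$. The step after that is a \emph{restart}, in which $B=\{a\}$, and it produces a sound state.

Suppose the machine accepts. Every orbit point then has $z_1\ge0.4$, so the last term in the update of $s$ vanishes on sound states. Hence the set $\Sigma$ of sound states with $s\ge1-\ve$ is never left.

Let $t$ satisfy $g^t(a)=(1,1)$. Suppose that in a restart and the following $t$ steps, all sides are pushed by at most $\gamma$. The widths then satisfy $w_0\le2\gamma$ and $w_{i+1}\le2Aw_i+2\gamma$. For small $\gamma>0$ they all stay below $\ve/2$, so the $i$-th box contains $g^i(a)$. The last box has $l_1\ge0.95$, and the next state lies in $\Sigma$.

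A restart from $\Sigma$ produces a fixed law. So a fixed power of the kernel dominates a positive multiple of that law, uniformly in the starting state. By Doeblin's theorem the invariant measure is unique, and it is carried by $\Sigma$. If the machine rejects, the symmetric argument shows that it is carried by the sound states with $s\le\ve$.
\end{proof}

\appendix

\section{Consequences for the Space-Bounded Church-Turing Thesis}\label{sect:sbct}

The quantitative form of the thesis in \cite{BRS15,BSR15} asks for the invariant measure in space $\poly(M+\log\log1/\delta)$. Theorem \ref{uniform} rules this out in general. Theorem \ref{extrap} gives it with one extra term, once the short-time statistics are supplied.

\begin{corollary}\label{mixing}
Suppose a system has Shannon memory at most $M$, and from every state its law after $\tau$ steps is within $1/4$ of $\pi$ in total variation. Then $\pi(E)$ can be computed to within $\delta$ in space $O((M+\log\log(\tau/\delta))^2)$, given the probabilities of $E$ at the first $2^{O(M)}\log(\tau/\delta)$ times.
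\end{corollary}
\begin{proof}
We have $|c_t-\pi(E)|\le2^{-\lfloor t/\tau\rfloor}$, so $|a_T-\pi(E)|\le2\tau/T$. Apply Theorem \ref{extrap} with $T=\lceil4\tau/\delta\rceil$ and error $\delta/2$.
\end{proof}

For Gaussian noise, $M=O(\log1/\ve)$ and $\tau=e^{O(1/\ve^2)}$. The space in Corollary \ref{mixing} is then $O((\log1/\ve+\log\log1/\delta)^2)$, for every measurable map.

\begin{remark}
Both factors in the number of steps are needed. A deterministic path on $2^M$ states gives no sign of its last state for $2^M-1$ steps. Next, consider the chain on $\{0,\dots,r\}$ that moves from $i<r$ to $i+1$ with probability $1/\log r$, and otherwise to $0$, with $r$ absorbing. Its memory is $O(1)$, and it is absorbed within time $T=(\log r)^{O(r)}$ with high probability. Starting from $0$, the first $r-1$ steps do not distinguish it from the variant in which $r$ is unreachable. So $(\log T)^{1-o(1)}$ steps are necessary.
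\end{remark}

Finally, we state what the results say about succinctly described systems. Let states be $m$-bit strings, and let the transition probabilities be dyadic numbers computable in time $\poly(m)$. Let the set $E$ be decidable in time $\poly(m)$, and let $T,1/\delta\le2^{\poly(m)}$. Without further assumptions, approximating $a_T$ or $\pi(E)$ is $\mathbf{PSPACE}$-hard.

\begin{corollary}
If $M(P)=O(\log m)$, then $a_T$, from a given starting state, can be approximated to within $\delta$ in polynomial time with a $\#\mathbf P$ oracle. If $K(P)\le\poly(m)$ and $\pi$ is unique, then $\pi(E)$ can be approximated to relative error $\delta$ within the counting hierarchy, whatever the mixing time.
\end{corollary}
\begin{proof}
In the first case $L=\poly(m)$, and each $c_t$ with $t\le L$ is a $\#\mathbf P$ function divided by a power of $2$. In the second case, every small quantity in Section \ref{sect:ubnd} is $\poly(m)$. The only steps of nonconstant depth are small matrix powers and determinants of small order. Expanding them as sums over paths and permutations gives threshold circuits of constant depth and size $2^{\poly(m)}$, whose connections are decidable in time $\poly(m)$. Such circuits can be evaluated in the counting hierarchy, with one level for each layer.
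\end{proof}

\end{document}
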